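# Exact black-hole radiation in dipolar condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Bogoliubov scattering problem for two analogue black holes in a quasi-one-dimensional dipolar condensate, keeping the full nonlocal kernel. For a tanh horizon of arbitrary width, every scattering probability is a finite product of hyperbolic sines of the propagating wave numbers. The spectrum becomes Planckian at the surface-gravity temperature as the horizon widens, even when negative-energy rotons exist outside it. The infrared temperature always stays below that value. For a density jump, previously treated numerically, we express the whole spectrum through one Cauchy integral. Without a horizon, pairs are created precisely when the Landau velocity is exceeded, which does not require a roton minimum.

---

Horizons turn vacuum fluctuations into radiation [1]. Flowing condensates bring this process into the laboratory [2,3] and allow one to ask how it depends on short-distance physics. For local dispersion laws, thermality is known to be robust [4]. Dipolar gases pose a harder test, because their interaction is nonlocal and their spectrum has a roton minimum. Holanda Ribeiro and Fischer [5] studied a dipolar black hole (BH) formed by a density jump. Discretizing the kernel, they found numerically an enhanced and strongly nonthermal emission, a reversal of the flux for deep rotons, and radiation without a horizon. A jump has no finite surface gravity, however, so it cannot show whether the rotons themselves spoil thermality.

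Analytic results have so far relied on locality. Steps in contact condensates reduce to matching finitely many exponentials [6]. Smooth condensate profiles have been treated at low frequency [7]. Solutions at all frequencies exist for a linear flow [8] and for a dielectric model [9], both governed by fourth-order differential equations. A dipolar interface carries a continuum of evanescent channels, and even at rest it has led to a singular integral equation that was solved numerically [10].

Here we remove the discretization and allow a finite surface gravity. We obtain (i) an elementary formula for all scattering probabilities of a smooth horizon, for arbitrary frequency, width and number of channels; (ii) a proof of thermality in the presence of rotons, with the exact infrared temperature; and (iii) the exact solution of the model of Ref. [5], with a necessary and sufficient condition for horizonless pair creation. We use Wiener-Hopf factorization, previously applied to rotons at a wall [11], and Cherskii's reduction of "smooth transition" equations to a problem on a strip [12]. Proofs are in the Supplemental Material.

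Set $\hbar=m=1$. On a stationary flow with constant $\rho v>0$, density and phase perturbations obey the Bogoliubov-de Gennes (BdG) equations

$$
\begin{aligned}
&\partial_t n+\partial_x(vn+\rho\,\partial_x\theta)=0,\\
&(\partial_t+v\partial_x)\theta+gn+\mathcal V*n-\frac1{4\rho}\partial_x\!\left[\rho\,\partial_x\frac n\rho\right]=0 .
\end{aligned}\tag{1}
$$

Here $g$ is the total contact coupling and $c=\sqrt{g\rho}$ is the sound speed. For transverse oscillator length $\ell_\perp$, the dipolar kernel is [5,10]

$$
\tilde{\mathcal V}(k)=-3g_{\rm dd}\,\mathcal G(\ell_\perp^2k^2/2),\qquad
\mathcal G(y)=\int_0^\infty\!\frac{y\,e^{-t}}{y+t}\,dt=ye^yE_1(y).\tag{2}
$$

Far upstream ($j={\rm u}$, $x\to-\infty$) and downstream ($j={\rm d}$), the channels of frequency $\omega>0$ are the real zeros of

$$
d_j(k)=\epsilon_j^2(k)-(\omega-v_jk)^2,\qquad
\epsilon_j^2=k^2\left[c_j^2+\rho_j\tilde{\mathcal V}(k)+k^2/4\right].\tag{3}
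$$

We assume that both homogeneous regions are stable, $\epsilon_j^2>0$ for $k\neq0$, and that the zeros are simple. The sign of the norm of a channel is $\eta={\rm sgn}(\omega-v_jk)$. Pooling both sides, the group velocities sort the zeros into $N$ incoming wave numbers $a_i$ and $N$ outgoing ones $b_o$. With $S_{oi}$ normalized to unit current, the in-vacuum yields [5,13]

$$
\nu_o=\sum_{i:\ \eta_i=-\eta_o}|S_{oi}|^2,\qquad
\mathcal F_\omega=\sum_{o\ \rm upstream}\eta_o\nu_o .\tag{4}
$$

The $\nu_o$ are the outgoing occupation numbers. The power emitted in the upstream direction is $\int d\omega\,\omega\mathcal F_\omega/2\pi$.

Our first background has uniform $\rho$ and $v$. The contact coupling varies and is compensated by the external potential, as in Ref. [14]:

$$
c^2(x)=c_{\rm u}^2+(c_{\rm d}^2-c_{\rm u}^2)\,\sigma(x),\qquad
\sigma(x)=\frac1{1+e^{-x/L}},\qquad c_{\rm d}<c_{\rm u}.\tag{5}
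$$

Let $s(k)=\sinh(\pi Lk)$. The central result is

$$
\boxed{\;\eta_o\eta_i|S_{oi}|^2=K_{oi}\equiv
\prod_{i'\ne i}\frac{s(b_o-a_{i'})}{s(a_i-a_{i'})}\;
\prod_{o'\ne o}\frac{s(a_i-b_{o'})}{s(b_o-b_{o'})}\;}\tag{6}
$$

Only the propagating wave numbers appear: the evanescent continuum affects the phases of $S$ alone. Equation (6) holds for every $L>0$, with or without a horizon, and for a general class of even kernels. This background also has no square-integrable growing modes. For a quartic dispersion the wave equation is hypergeometric, and Eq. (6) is then a condensate counterpart of the solution in Ref. [9].

Consider now a BH, $c_{\rm d}<v<c_{\rm u}$. At low frequency there are four phonon channels,

$$
a_1\simeq\frac{\omega}{v_{\rm u}+c_{\rm u}},\qquad
b_1\simeq\frac{\omega}{v_{\rm u}-c_{\rm u}},\qquad
b_{2,3}\simeq\frac{\omega}{v_{\rm d}\pm c_{\rm d}},\tag{7}
$$

of which $b_1$ is the Hawking phonon. The other channels tend to the zeros of $f_j(k)=\epsilon_j^2/k^2-v_j^2$, which we take to be simple. Denote the positive zeros by $q_i$ (incoming) and $q'_o$ (outgoing), and the smallest of them by $q_{\min}$. In a dipolar BH, $f_{\rm d}$ has one positive zero $p$, which is incoming. If the upstream flow exceeds its Landau velocity, $f_{\rm u}$ has two more, $k_1$ (incoming) and $k_2>k_1$ (outgoing). These form the rotonic branch of Ref. [5].

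Hawking's prediction for the profile (5) is

$$
T_{\rm H}=\frac{|\partial_xc|_{c=v}}{2\pi}
=\frac{(c_{\rm u}^2-v^2)(v^2-c_{\rm d}^2)}{4\pi Lv\,(c_{\rm u}^2-c_{\rm d}^2)} .\tag{8}
$$

For $L\to\infty$ at fixed $\omega/T_{\rm H}$, and for any number of rotonic channels, Eq. (6) gives

$$
\mathcal F_\omega=\frac{\Gamma_\omega}{e^{\omega/T_\omega}-1}+O\!\left(e^{-2\pi Lq_{\min}}\right),\tag{9}
$$

$$
\frac{\omega}{T_\omega}=2\pi L(b_2+b_3-a_1-b_1),\qquad
\Gamma_\omega=1-\frac{s(b_2-a_1)\,s(b_3-a_1)}{s(b_2-b_1)\,s(b_3-b_1)} .\tag{10}
$$

Within the same error, $\Gamma_\omega$ is the greybody factor $1-|S_{b_1a_1}|^2$. For the kernel (2), $T_\omega=T_{\rm H}[1+O(\omega^2|\ln\omega|)]$. Negative-energy rotons therefore do not by themselves destroy thermality. They lower the scale in the exponential error from $p$ to $k_1$.

At arbitrary $L$, define the infrared temperature by $\lim_{\omega\to0}\omega\mathcal F_\omega=\Gamma_0T_0$, where $\Gamma_0=4vc_{\rm u}/(v+c_{\rm u})^2$. Then

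$$
\frac{T_0}{T_{\rm H}}=\sum_i\lambda_i\tanh(\pi Lq_i),\qquad
\lambda_i=\prod_{i'\ne i}\frac{s(q_{i'})^2}{s(q_{i'})^2-s(q_i)^2}
\prod_o\frac{s(q'_o)^2-s(q_i)^2}{s(q'_o)^2}.\tag{11}
$$

The weights are positive and sum to one. Hence, whatever the kernel,

$$
T_{\rm H}\tanh(\pi Lq_{\min})\le T_0<T_{\rm H}.\tag{12}
$$

Without a rotonic branch, $T_0=T_{\rm H}\tanh(\pi Lp)$. A law of this form was conjectured by Robertson [15] and obtained for local dispersion by Coutant and Weinfurtner [7]. Here it implies that $T_0$ rises strictly with $\ell_\perp$ at fixed couplings, since $p$ does.

The rotonic branch can appear before the downstream gas becomes unstable if $c_{\rm u}^2-v^2<c_{\rm d}^2$. It then takes a weight $\lambda\propto k_2-k_1$ from $p$ and gives it to $k_1<p$. The rise of $T_0$ thus ends in a square-root cusp, followed by a drop.

We turn to the model of Ref. [5]. There $g=g_{\rm dd}$, and the density jumps from $\rho_{\rm u}$ to $\rho_{\rm d}<\rho_{\rm u}$ at $x=0$. Put $w=v_{\rm u}+v_{\rm d}$ and $\Omega(z)=\omega-wz$, and let $z_1,\dots,z_4$ be the zeros of the kernel-independent quartic

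$$
B(z)=z^4/4+v_{\rm u}v_{\rm d}z^2-\Omega(z)^2 .\tag{13}
$$

Let $\Lambda=\ln(d_{\rm d}/d_{\rm u})$, evaluated at $\omega+i0$ on the branch that vanishes at infinity. Define

$$
X(z)=\rho_j\exp\!\int\!\frac{dq}{2\pi i}\frac{\Lambda(q)}{q-z},\qquad
\mu=\frac{i}{2\pi}\!\int\!\Lambda\,dq,\qquad
\langle\phi\rangle=\sum_{l=1}^4\frac{\phi(z_l)}{z_lX(z_l)B'(z_l)},\tag{14}
$$

with $j={\rm u}$ for ${\rm Im}\,z>0$ and $j={\rm d}$ for ${\rm Im}\,z<0$. At a real $z_l$ the two boundary values of $X$ coincide. With $R_a(z)=(z-a)(z+a+\mu)$, set

$$
\begin{aligned}
\Xi_a(k)&=\Big\langle\frac{(z-a)\Omega}{k-z}\Big\rangle\langle z^2R_a\rangle
-\Big\langle\frac{(z-a)z^2}{k-z}\Big\rangle\langle\Omega R_a\rangle,\\
\mathcal D&=\langle z^2\rangle\langle\Omega R_0\rangle-\langle\Omega\rangle\langle z^2R_0\rangle .
\end{aligned}\tag{15}
$$

Outside a set of frequencies of measure zero, the scattering problem has a unique solution, and

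$$
\boxed{\;|S_{oi}|^2=\big|K^{(0)}_{oi}\big|\,
\left|\frac{B(b_o)}{B(a_i)}\right|\,
\left|\frac{\Xi_{a_i}(b_o)}{\mathcal D}\right|^2\;}\tag{16}
$$

where $K^{(0)}$ is the product (6) with $s(k)$ replaced by $k$. Equations (4) and (16) give the spectrum of Ref. [5] for the undiscretized kernel. Its infrared limit is computed in Eq. (S15). Apart from the exceptional parameters listed there, $\omega\mathcal F_\omega$ tends to a positive constant for every such BH. The flux reversal caused by deep rotons therefore cannot extend to zero frequency.

Finally, remove the horizon. For either background, **a dipolar flow that is subsonic on both sides creates pairs if and only if it exceeds the Landau velocity $v_{\rm L}=\min_k\epsilon/|k|$ on at least one side.** Necessity is Landau's argument; sufficiency follows from Eqs. (6) and (16). The threshold is

$$
v_{\rm L}^2=c^2-3g_{\rm dd}\rho\,y\,[1-\mathcal G(y)],\qquad
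\mathcal G'(y)=\frac1{6g_{\rm dd}\rho\,\ell_\perp^2}.\tag{17}
$$

It lies below $c$ for every $\ell_\perp>0$, including small values for which $\epsilon(k)$ is monotonic. Horizonless pair creation thus needs no roton minimum. Suppose that only the downstream side of the profile (5) exceeds $v_{\rm L}$, and that $f_{\rm d}$ has zeros $p_1<p_2$. The outgoing channel near $-p_1$ then has

$$
\lim_{\omega\to0}\nu=\frac{\sinh^2\pi L(p_2-p_1)}{\sinh(2\pi Lp_1)\,\sinh(2\pi Lp_2)} .\tag{18}
$$

This occupation decays as $e^{-4\pi Lp_1}$ when the interface widens, whereas the BH occupation (9) stays finite.

In conclusion, dipolar BH radiation can be computed exactly within Bogoliubov theory. For the smooth horizon, departures from a grey Planck spectrum are governed by $Lq_{\min}$ and by the dispersion of the phonons. Two limitations remain. The smooth solution requires a uniform density. We have also not proved that the density jump is dynamically stable, which Ref. [5] implicitly assumes; its growing modes, if any, are the zeros of $\mathcal D$ at ${\rm Im}\,\omega>0$.

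---

[1] S. W. Hawking, Commun. Math. Phys. **43**, 199 (1975).
[2] W. G. Unruh, Phys. Rev. Lett. **46**, 1351 (1981).
[3] J. R. Muñoz de Nova *et al.*, Nature **569**, 688 (2019).
[4] S. Corley and T. Jacobson, arXiv:hep-th/9601073; A. Coutant, R. Parentani, and S. Finazzi, arXiv:1108.1821; F. Del Porro, S. Liberati, and M. Schneider, arXiv:2604.24861.
[5] C. C. Holanda Ribeiro and U. R. Fischer, arXiv:2211.01243.
[6] A. Recati, N. Pavloff, and I. Carusotto, Phys. Rev. A **80**, 043603 (2009); S. Finazzi and R. Parentani, arXiv:1202.6015; J. B. Curtis, G. Refael, and V. Galitski, Ann. Phys. **407**, 148 (2019); D. Peñalver *et al.*, arXiv:2607.11396.
[7] A. Coutant and S. Weinfurtner, arXiv:1707.09651 and arXiv:1707.09664.
[8] T. G. Philbin, arXiv:1607.03743.
[9] S. Trevisan, F. Belgiorno, and S. L. Cacciatori, arXiv:2406.04181.
[10] C. C. Holanda Ribeiro and U. R. Fischer, arXiv:2111.14153.
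[11] I. V. Tanatarov, I. N. Adamenko, K. E. Nemchenko, and A. F. G. Wyatt, arXiv:1004.3497; see also arXiv:1206.3678.
[12] On Yu. I. Cherskii's equation, see V. A. Lukianenko, Sib. Èlektron. Mat. Izv. **17**, 1849 (2020). On the strip problem, see R. Bantsuri, Georgian Math. J. **6**, 213 (1999).
[13] J. Macher and R. Parentani, Phys. Rev. A **80**, 043601 (2009).
[14] I. Carusotto *et al.*, New J. Phys. **10**, 103001 (2008).
[15] S. J. Robertson, arXiv:1106.1805.
[16] P. Koosis, *Introduction to $H_p$ Spaces* (Cambridge University Press).

---

# Supplemental Material

## Bogoliubov-de Gennes equation

Equation (1) follows from the Nambu equation of Ref. [5] on writing the spinor components as $n/2\rho\pm i\theta$. For the smooth background we assume only that $\tilde{\mathcal V}$ is real, even, bounded with bounded derivative, and smooth for $k\ne0$, with $\tilde{\mathcal V}(0)=0$ and $k^2\tilde{\mathcal V}\in C^3$. The kernel (2), whose singular part is $k^2\ln|k|$, qualifies.

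A scattering solution has time dependence $e^{-i\omega t}$. On each side it is a sum of propagating waves plus an integrable remainder. A wave $n=\alpha e^{ikx}$ has $\theta=-i(\omega-vk)n/\rho k^2$. Its norm density is $-2\,{\rm Im}(n^*\theta)=2(\omega-vk)|\alpha|^2/\rho k^2$, and its group velocity is $V=d'(k)/2(\omega-vk)$. Its norm current is therefore

$$
I=|\alpha|^2\,d'(k)/\rho k^2 .\tag{S1}
$$

The branches $\omega_j^\pm(k)=v_jk\pm\epsilon_j(k)$ tend to $\pm\infty$ as $|k|\to\infty$. Each side thus has equally many incoming and outgoing channels.

## Field modes of the smooth horizon

Eliminating $\theta$ from Eq. (1) gives

$$
d_{\rm u}(-i\partial_x)[(1-\sigma)n]+d_{\rm d}(-i\partial_x)[\sigma n]=0 .
$$

Conversely, a solution $n$ determines $\theta$, because $k^2$ and $\omega-vk$ have no common zero. Let $F(k)=\int(1-\sigma)\,n\,e^{-ikx}dx$. It is analytic for $0<{\rm Im}\,k<1/L$, and $\sigma=e^{x/L}(1-\sigma)$ implies

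$$
d_{\rm u}(k)F(k)+d_{\rm d}(k)F(k+i/L)=0,\qquad k\in\mathbb R.\tag{S2}
$$

Apart from simple poles, $F$ is continuous and bounded on the closed strip. An upstream wave $\alpha e^{i\kappa x}$ gives $F(k)\simeq i\alpha/(k-\kappa)$. A downstream wave gives $F(k+i/L)\simeq-i\alpha/(k-\kappa)$. The $2N$ roots $\kappa$ are distinct, since

$$
d_{\rm d}-d_{\rm u}=(c_{\rm d}^2-c_{\rm u}^2)k^2,\qquad d_j(0)=-\omega^2.\tag{S3}
$$

Write $t_\kappa=\pi L(k-\kappa)/2$ and define

$$
Z(k)=\prod_{\kappa\in\rm u}\sinh t_\kappa\prod_{\kappa\in\rm d}\cosh t_\kappa,\qquad
r(k)=\frac{d_{\rm d}}{d_{\rm u}}\,
\frac{\prod_{\kappa\in\rm u}\tanh t_\kappa}{\prod_{\kappa\in\rm d}\tanh t_\kappa}.
$$

The zeros of $Z$ cancel the poles of $F$. On the real axis $r$ has no zeros or poles, and $r=1+O(k^{-2})$. Hence $\ln r$ is real, Lipschitz and integrable. Equation (S2) becomes $(ZF)(k)=(-1)^{N-1}r(k)\,(ZF)(k+i/L)$. Set

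$$
h(k)=\exp\left\{\frac L{2i}\int\ln r(q)\,\coth[\pi L(q-k)]\,dq\right\}.\tag{S4}
$$

Both $h$ and $1/h$ are analytic and bounded in the strip. For real $k$, the Plemelj formula gives $h(k)=r^{1/2}e^{i\varphi}$ and $h(k+i/L)=r^{-1/2}e^{i\varphi}$, with the same real $\varphi(k)$.

Consequently $Q=ZF/h$ satisfies $Q(k+i/L)=(-1)^{N-1}Q(k)$ and extends to an entire function. Its Laurent series in $e^{\pi Lk}$ contains only powers with the parity of $N-1$. The bound $Q=O(e^{N\pi L|{\rm Re}\,k|})$ leaves

$$
Q(k)=\sum_{m=0}^{N-1}Q_m\,e^{(2m-N+1)\pi Lk}.\tag{S5}
$$

Conversely, for any such $Q$, the function $F=hQ/Z$ solves Eq. (S2) and decays exponentially. Once its poles are subtracted, its boundary values and their derivatives are square integrable, so the remainder in $n$ is integrable. Equation (S5) thus parametrizes all scattering solutions.

Let $\Pi(k)=\prod_\kappa s(k-\kappa)$. On the real axis,

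$$
|F(k)|^2=4^N\frac{d_{\rm d}}{d_{\rm u}}\frac{|Q|^2}{\Pi},\qquad
|F(k+i/L)|^2=4^N\frac{d_{\rm u}}{d_{\rm d}}\frac{|Q|^2}{\Pi}.
$$

Reading off $|\alpha|^2$ at the poles and using Eqs. (S1) and (S3), we find that every channel, on either side, carries toward the interface the current

$$
I_{\rm in}(\kappa)=\frac{4^N(c_{\rm d}^2-c_{\rm u}^2)}{\rho}\,\frac{|Q(\kappa)|^2}{\Pi'(\kappa)} .\tag{S6}
$$

A function of the form (S5) is determined by its values at the $N$ points $a_i$. The unique mode with the single incoming wave $a_i$ therefore has $Q\propto\prod_{i'\ne i}s(k-a_{i'})$. Then $\eta_o\eta_i|S_{oi}|^2=-I_{\rm in}(b_o)/I_{\rm in}(a_i)$, which is Eq. (6).

Now let ${\rm Im}\,\omega>0$. Each factor of $d_j=-(\omega-\omega_j^+)(\omega-\omega_j^-)$ stays in the upper half-plane, so $d_{\rm d}/d_{\rm u}$ has a continuous logarithm of order $k^{-2}$. Use this logarithm in Eq. (S4). For square-integrable $n$, the function $F/h$ is then entire and bounded, and it changes sign under $k\to k+i/L$. It must vanish, so there is no growing mode.

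## Thermality and the infrared temperature

Call the four channels (7) soft and all others hard. At $\omega=0$ the hard channels come in pairs $\pm q$, with the same velocity $V=-qf_j'(q)/2v_j$. The member with positive wave number has negative norm. Since $f_{\rm u}(0)>0>f_{\rm d}(0)$ and $f_j\to+\infty$, there is one more $q_i$ than there are $q'_o$.

*Infrared limit.* Take $o=b_1$ and $a_i\to q_i$ in Eq. (6).

- The soft channels contribute $s(q_i)\,s(b_1-a_1)/[s(b_2-b_1)\,s(b_3-b_1)]$.
- The channel $-q_i$ contributes $s(q_i)/s(2q_i)$.
- The other pairs contribute $\lambda_i$, because $s(x-y)s(x+y)=s(x)^2-s(y)^2$.

Hence

$$
-\omega K_{b_1a_i}\to\mathcal A\,\lambda_i\frac{\tanh\pi Lq_i}{\pi L},\qquad
\mathcal A=\frac{c_{\rm u}(c_{\rm u}-v_{\rm u})(v_{\rm d}^2-c_{\rm d}^2)}
{(c_{\rm u}+v_{\rm u})[(c_{\rm u}-v_{\rm u}+v_{\rm d})^2-c_{\rm d}^2]} .\tag{S7}
$$

For $v_{\rm u}=v_{\rm d}$ one has $\mathcal A=\pi L\Gamma_0T_{\rm H}$. The hard occupations stay bounded as $\omega\to0$, so Eq. (11) follows.

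The $\lambda_i$ are nonzero because the roots are distinct. They are positive because $K_{b_1a_i}<0$ for channels of opposite norm. Their sum is the Lagrange interpolation, at $u=0$ and with nodes $s(q_i)^2$, of the polynomial $\prod_o[1-u/s(q'_o)^2]$. It therefore equals one, which proves Eq. (12). For $\mathcal V=0$ and $L\to0$, Eq. (S7) reproduces the known step result [6].

*Planck limit.* Let $A(k)=\prod_is(k-a_i)$, $O_o(k)=\prod_{o'\ne o}s(k-b_{o'})$, and $G_o(k)=O_o(k)/[A(k)\,s(k-b_o)]$. Equation (6) reads

$$
K_{oi}=-\pi L\,\frac{A(b_o)}{O_o(b_o)}\,{\rm Res}_{k=a_i}G_o .
$$

The function $G_o$ has period $i/L$ and decays as ${\rm Re}\,k\to\pm\infty$. The line ${\rm Re}\,k=\omega/v$ separates the two signs of the norm. Applying the residue theorem on the side that does not contain $b_o$ gives

$$
\nu_o=\frac12\left|\frac{A(b_o)}{O_o(b_o)}\;\overline{G_o}\right|,\tag{S8}
$$

where the bar is the average over $k=\omega/v+iy$, $0<y<1/L$.

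Let $L\to\infty$ at fixed $\omega L$. On this segment all soft factors are bounded above and below. For $|k|=O(1/L)$, a hard factor satisfies

$$
s(k-\kappa)=\mp\tfrac12e^{\pm\pi L(\kappa-k)}\left[1+O(e^{-2\pi Lq_{\min}})\right],\qquad\kappa\gtrless0 .
$$

The $k$ dependence cancels within each pair $\pm q$. For $o=b_1$, the hard factors therefore drop out of Eq. (S8) up to this error.

The remaining function, $s(k-b_2)s(k-b_3)/[s(k-a_1)s(k-b_1)]$, has no poles to the right of the segment. Its average thus equals its limit at $+\infty$, which is $e^{-\xi}$ with $\xi=\omega/2T_\omega$. So

$$
\nu_{b_1}=\frac{s(a_1-b_1)\,e^{-\xi}}{2\,s(b_2-b_1)\,s(b_3-b_1)}+O(e^{-2\pi Lq_{\min}}).
$$

The identity

$$
s(b_2-b_1)s(b_3-b_1)-s(b_2-a_1)s(b_3-a_1)=s(a_1-b_1)\sinh\xi
$$

turns the leading term into $\Gamma_\omega/(e^{2\xi}-1)$. The same cancellation of hard factors in Eq. (6) gives $|S_{b_1a_1}|^2=1-\Gamma_\omega$ up to the same error. Inserting Eq. (7) gives $T_\omega\to T_{\rm H}$, with relative corrections of the order of $\rho\tilde{\mathcal V}(k)+k^2/4$ at $k\sim\omega$.

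It remains to bound the hard outgoing channels. Define the even function $\chi(x)=\sum_i|x-a_i|-\sum_o|x-b_o|$ using the zero-frequency roots. Equation (S8) gives

$$
\nu_o=O\!\left(e^{\pi L[\chi(b_o)-\chi(0)-2|b_o|]}\right).
$$

For $x>0$, counting the roots beyond $x$ gives $\chi'=-2[\Theta(-f_{\rm d})-\Theta(-f_{\rm u})]$, where $\Theta$ is the step function. This is nonpositive because $f_{\rm d}<f_{\rm u}$. Hence $\nu_o=O(e^{-2\pi L|b_o|})$, which completes the proof of Eq. (9).

## Field modes of the density jump

The matching conditions of Ref. [5] state that $\theta$, $n/\rho$, $\partial_xn$ and $J=vn+\rho\,\partial_x\theta$ are continuous at $x=0$. Call the last three values $u_0$, $n_0'$ and $J_0$. Let $F_j$ be the half-line Fourier transforms of $n$, and put $\varsigma_{\rm u}=1$, $\varsigma_{\rm d}=-1$.

Using $\partial_xJ=i\omega n$, the half-line transforms of $\partial_x\theta$ and $\partial_x^2n$ are

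$$
\frac{(\omega-v_jk)F_j+i\varsigma_jJ_0}{\rho_jk},\qquad
-k^2F_j+\varsigma_j(ik\rho_ju_0+n_0').
$$

Insert them into the second of Eqs. (1). With $\delta=1/\rho_{\rm d}-1/\rho_{\rm u}$, the result is

$$
\frac{d_{\rm u}}{\rho_{\rm u}}F_{\rm u}+\frac{d_{\rm d}}{\rho_{\rm d}}F_{\rm d}=-\delta\,P,\qquad
P(k)=iJ_0\,\Omega(k)+\frac{n_0'}4k^2 .\tag{S9}
$$

The kernel cancels in the difference $d_{\rm d}/\rho_{\rm d}-d_{\rm u}/\rho_{\rm u}=\delta B$. Define $M=F_{\rm u}-P/B$ in the upper half-plane and $M=-F_{\rm d}-P/B$ in the lower one. Equation (S9) then becomes homogeneous:

$$
M_+\,d_{\rm u}/\rho_{\rm u}=M_-\,d_{\rm d}/\rho_{\rm d}.\tag{S10}
$$

Two conditions supplement it.

- The transform of $\partial_x\theta$ has no pole at $k=0$, so $\omega F_{\rm u}(0)=-iJ_0$. This means $M(0)=0$.
- At infinity, $\varsigma_jF_j=i\rho_ju_0/k+n_0'/k^2+o(k^{-2})$. This means $M=i\rho_ju_0/k+o(k^{-2})$.

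For now we take the real roots of $d_{\rm u}d_{\rm d}$, and the roots of $B$, to be simple. This excludes only isolated frequencies. Indeed, a common root of $d_{\rm u}$ and $d_{\rm d}$ is a root of $B$, and the transcendental kernel (2) cannot satisfy both conditions along an interval of frequencies.

The function $X$ of Eq. (14) obeys Eq. (S10), and $X=\rho_j[1+\mu/k+o(1/k)]$. The imaginary part of $\Lambda$ is piecewise constant. It jumps by $-\pi$ at each $a_i$ and by $+\pi$ at each $b_o$. With $A=\prod_i(k-a_i)$ and $O=\prod_o(k-b_o)$ from now on, the Plemelj formula gives

$$
|X_+|^2=\rho_{\rm u}^2\left|\frac{d_{\rm d}A}{d_{\rm u}O}\right|,\qquad
|X_-|^2=\rho_{\rm d}^2\left|\frac{d_{\rm u}A}{d_{\rm d}O}\right|,\qquad
{\rm Re}\,\mu=\frac12\Big(\sum_ob_o-\sum_ia_i\Big).\tag{S11}
$$

Thus $X$ has simple poles exactly at the outgoing channels, each on its own side. It is finite and nonzero at an incoming channel on that channel's side.

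For a mode with one incoming wave $a$, the ratio $M/X$ has no jump across the real axis. Its only poles are $a$ and the $z_l$, and it vanishes at zero and at infinity. By Liouville's theorem,

$$
M(k)=X(k)\,\frac{k\,C(k)}{(k-a)B(k)},\qquad C=C_3k^3+C_2k^2+C_1k+C_0 .\tag{S12}
$$

The $F_j$ must be regular at the $z_l$. This fixes the four values $C(z_l)$ and gives $C/B=-\langle(z-a)P/(k-z)\rangle$. The absence of a $k^{-2}$ term in $M$ requires

$$
C_2=-(a+\mu)C_3,\qquad\text{equivalently}\qquad\langle R_aP\rangle=0 .\tag{S13}
$$

Since $P$ is a combination of $\Omega$ and $z^2$, it follows that $C/B\propto\Xi_a$. Because $R_a=R_0-a(a+\mu)$, we also have $\Xi_a(a)=\mathcal D$ for every $a$. For $\mathcal D\ne0$ the incoming amplitude therefore fixes the mode uniquely.

Conversely, Eqs. (S12) and (S13) yield transforms $F_j$ with the required poles and asymptotics. Define $J$ by $\partial_xJ=i\omega n$ and $J(0)=J_0$, and define $\theta$ by the second of Eqs. (1), using $(J-vn)/\rho$ for $\partial_x\theta$. Equation (S9) then states that this is indeed the derivative of $\theta$. So the mode exists.

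To find the currents, use Eqs. (S1), (S11) and (S12). Note that $|d_{\rm d}|=\rho_{\rm d}\delta|B|$ at an upstream root and $|d_{\rm u}|=\rho_{\rm u}\delta|B|$ at a downstream root. Up to a common factor,

$$
|I(b)|=\frac{|B(b)|\,|\Xi_a(b)|^2}{(b-a)^2}\left|\frac{A(b)}{O'(b)}\right|,\qquad
|I(a)|=|B(a)|\,|\mathcal D|^2\left|\frac{A'(a)}{O(a)}\right| .
$$

Their ratio is Eq. (16).

For ${\rm Im}\,\omega>0$ there are no real roots and $\mathcal D$ is analytic. Repeating the construction without an incoming pole gives the conditions $\langle P\rangle=\langle R_0P\rangle=0$. The zeros of $\mathcal D$ are thus the growing modes. The BdG generator is a self-adjoint operator plus a bounded one, so no such mode exists at large ${\rm Im}\,\omega$, and $\mathcal D\not\equiv0$. The Luzin-Privalov theorem [16] states that a nonzero analytic function cannot have vanishing nontangential limits on a boundary set of positive measure. Hence $\mathcal D\neq0$ for almost every real $\omega$.

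## Infrared limit of the density jump

As $\omega\to0$, two zeros of $B$ are $O(\omega)$. The other two tend to $\pm z_0$, with $z_0=2(v_{\rm u}^2+v_{\rm u}v_{\rm d}+v_{\rm d}^2)^{1/2}$. We assume that $f_j(z_0)\ne0$.

Let $Y(z)$ be the limit of $(z-b_1)X(z)$ for ${\rm Im}\,z\ge0$. It equals $z$ times the expression (14) with

$$
\Lambda=\ln|f_{\rm d}/f_{\rm u}|+i\pi\,{\rm sgn}(q)\,[\Theta(-f_{\rm d})-\Theta(-f_{\rm u})].
$$

The convergence is uniform near $z=0$, because $d_j$ divided by its two soft linear factors converges in $C^1$ there. The symmetry $Y(-k)=-Y(k)^*$ lets us write

$$
Y(0)=iy_0,\qquad Y(z_0)=y_1e^{-i\vartheta},\qquad
\mu\to-i\gamma,\qquad\gamma=\int\frac{dq}{2\pi}\ln\left|\frac{f_{\rm u}}{f_{\rm d}}\right|,
$$

with $y_0,y_1>0$. Put $\Delta=z_0\cos\vartheta+\gamma\sin\vartheta$.

Near the small zeros, $B\simeq v_{\rm u}v_{\rm d}z^2-\Omega^2$. The residue theorem gives, for the sums over these two zeros,

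$$
\sum\frac{\Omega}{zB'}\simeq\frac1\omega,\qquad
\sum\frac{(z-b_1)\Omega}{zB'}\to E=\frac{4(v_{\rm d}^2+wc_{\rm u})}{z_0^2(c_{\rm u}-v_{\rm u})} .
$$

At the large zeros, $B'(\pm z_0)=\pm z_0^3/2$. Adding both contributions,

$$
\begin{aligned}
\langle z^2\rangle&\to\frac{4\cos\vartheta}{z_0y_1},&
\langle\Omega\rangle&\to-i\left[\frac E{y_0}+\frac{4w\sin\vartheta}{z_0^2y_1}\right],\\
\langle z^2R_0\rangle&\to\frac{4\Delta}{y_1},&
\langle\Omega R_0\rangle&\to-\frac{4iw}{y_1}\left[\sin\vartheta-\frac{\gamma\cos\vartheta}{z_0}\right].
\end{aligned}
$$

Only the first term of $\Xi_a(b_1)$ diverges. For $a\to q$,

$$
\mathcal D\to\frac{4i}{y_0y_1}\left[E\Delta+\frac{4w\gamma y_0}{z_0^2y_1}\right],\qquad
\omega\,\Xi_a(b_1)\to\frac{4q}{iy_0y_1}\left[\Delta-\frac{q(q-i\gamma)\cos\vartheta}{z_0}\right].\tag{S14}
$$

We also have $B(q)\to q^2(q^2-z_0^2)/4$ and $B(b_1)\simeq-\omega^2[(c_{\rm u}+v_{\rm d})^2-v_{\rm u}v_{\rm d}]/(c_{\rm u}-v_{\rm u})^2$. The hard outgoing channels contribute a bounded amount to $\mathcal F_\omega$. Combining Eq. (16) with Eq. (S7) at $L\to0$ gives

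$$
\lim_{\omega\to0}\omega\mathcal F_\omega=
\frac{\mathcal A\,z_0^2\,[(c_{\rm u}+v_{\rm d})^2-v_{\rm u}v_{\rm d}]}
{4\left[(v_{\rm d}^2+wc_{\rm u})\Delta+w(c_{\rm u}-v_{\rm u})\gamma y_0/y_1\right]^2}
\sum_i\frac{|\lambda_i|\,q_i\,\big|z_0\Delta-q_i(q_i-i\gamma)\cos\vartheta\big|^2}{|z_0^2-q_i^2|}.\tag{S15}
$$

Here the $\lambda_i$ are taken at $L\to0$, and we require the squared bracket to be nonzero. The limit is strictly positive unless $\gamma=\cos\vartheta=0$.

## Radiation without a horizon

By Eq. (2), $\mathcal G$ is increasing and strictly concave, with $\mathcal G'(0^+)=\infty$ and $\mathcal G'(\infty)=0$. Thus

$$
\epsilon^2/k^2=c^2-3g_{\rm dd}\rho\,\mathcal G(y)+y/2\ell_\perp^2
$$

is strictly convex in $y=\ell_\perp^2k^2/2$. It has a single nondegenerate minimum, which lies below $c^2$. This gives the root count used in the main text. It also shows that $k_2-k_1$ grows as a square root of $\ell_\perp$ minus its threshold value, which produces the cusp in $T_0$.

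The identity $\mathcal G-y\mathcal G'=y(1-\mathcal G)$ yields Eq. (17). Since $\mathcal G+y\mathcal G'$ is bounded and vanishes at $y=0$, the spectrum $\epsilon(k)$ is monotonic for small $\ell_\perp$.

A negative-norm channel satisfies $vk-\epsilon(k)=\omega>0$, which requires $v>v_{\rm L}$. If this fails on both sides, every $\nu_o$ vanishes. If it holds on at least one side, such channels exist at all small $\omega$. For the smooth background no $K_{oi}$ vanishes, so pairs are created. Inserting the limiting incoming roots $\{0,0,\pm p_2\}$ and outgoing roots $\{0,0,\pm p_1\}$ into Eq. (6) gives Eq. (18).

For the density jump, take a small nonexceptional $\omega$ and a negative-norm incoming channel $a\to q>0$. The positive-norm outgoing channels are two phonons, whose wave numbers tend to zero, and one channel tending to some $-q'<0$ for each side with $v>v_{\rm L}$.

Suppose that no pairs were created. The nonzero cubic $C$ would then vanish at all these channels. This is impossible if there are four of them. If there are three, Eq. (S13) requires their sum to equal $a+\mu$. The hard roots come in opposite pairs as $\omega\to0$, so Eq. (S11) gives ${\rm Re}\,\mu\to0$. We would obtain $-q'=q$, a contradiction. Pairs are therefore created at almost every sufficiently small frequency.
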